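\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{A short proof of anomalous regularity and uniqueness for 2D fluid models with rough transport noise on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Luo and Tang recently proved existence, anomalous regularity and pathwise uniqueness for the 2D Euler and mSQG equations on the torus, with $L^2$ data and rough Kraichnan transport noise. We give a short self-contained proof of their theorem. It rests on one inequality: at high frequencies, $|k|^{-2}$ is strictly superharmonic for the jump operator that governs the energy spectrum. Combined with Young's inequality, this replaces the weighted discrete Poincar\'e inequality. It also shows that the Galerkin approximations form a Cauchy sequence. Uniqueness is obtained on the whole range of parameters of the existence statement, among all solutions bounded in $L^2$. The scaling limit to the deterministic viscous equation follows as well, with a better rate.
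\end{abstract}

\section{Introduction}

This paper concerns the stochastic active scalar equation
\begin{equation}\label{eq-strat}
\dd\omega+u\cdot\nabla\omega\dd t+\circ\dd W_t\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-\beta/2}\omega,\qquad \beta\in(1,2],
\end{equation}
on $\T^2$. It is the vorticity form of the Euler equation for $\beta=2$, and the modified surface quasi-geostrophic (mSQG) equation for $\beta<2$. The field $W$ is a divergence-free Kraichnan noise of spatial regularity $\alpha$, described in Section \ref{subsec-noise}. Luo and Tang \cite{LT} showed that if $\alpha<(\beta-1)/2$, then every $L^2$ datum has a solution which gains almost $1-\alpha$ derivatives, and that this solution is pathwise unique if $\alpha$ is smaller still. Our purpose is to give a simpler proof of this theorem.

\subsection{Motivations}

On $\R^2$, Coghi and Maurelli \cite{CM} discovered that rough Kraichnan noise contributes a coercive $H^{-\alpha}$ term to the balance of the $\dot H^{-1}$ norm, and they deduced well-posedness for the Euler equation. Their result was extended in \cite{JL,BGM,BG}. In particular, Bagnara and Galeati \cite{BG} reach the range $\alpha\le(\beta-1)/2$ for vorticities in $L^2\cap\dot H^{-1}$, and they construct strong solutions directly from an $\dot H^{-1}$ stability estimate. The gain of positive regularity was proved for passive scalars in \cite{GGM,DGP} and for active scalars in \cite{GLP}. These works use isotropy of the noise, either exact or local.

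On the torus, the known proof of the gain of regularity for the noises considered here is different. Luo, Tang and Zhao \cite{LTZ} proposed to estimate the $\ell^p$ norms of the energy spectrum $Y_k=\E|\widehat\omega_k|^2$. Rowan \cite{Rowan} combined this with a weighted Poincar\'e inequality on the lattice to treat passive scalars. The proof in \cite{LT} has four parts: a refinement of that inequality, based on counting overlaps of lattice segments; three estimates of the nonlinearity in weighted $\ell^p$ spaces; a lemma on exchanging infinite sums; and a vanishing viscosity limit by compactness.

Closest to our starting point is the work of Chaudhary, Koley and Prohl \cite{CKP}. They proved a finite-dimensional version of the $H^{-1}$ coercivity of \cite{CM} on the torus by comparing a lattice sum with an integral. They used it to obtain martingale solutions of the Euler equation with $H^{-1}$ data from a numerical scheme. We use the same comparison, in a form that is uniform over the noises of \cite{LT}. Our main observation is that this one inequality is enough: it implies the $\ell^p$ coercivity in a few lines, and then none of the four parts above is needed.

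\subsection{Main results}

As in \cite{LT}, we understand \eqref{eq-strat} in the It\^o form
\begin{equation}\label{eq-ito}
\dd\omega+u\cdot\nabla\omega\dd t+\sqrt{2\nu}\sum_l\theta_l\,\sigma_l\cdot\nabla\omega\dd B^l_t=\nu\Delta\omega\dd t ,
\end{equation}
where $\nu>0$. The space $\cX_{\alpha,p}$ and the class $\cH_\alpha=\{\theta_n:n\ge1\}$ of noise coefficients are recalled in Section \ref{sec-prelim}, and weak solutions in Definition \ref{def-sol}.

\begin{theorem}[Existence and pathwise uniqueness]\label{thm-main}
Let $\beta\in(1,2]$, $0<\alpha<\frac{\beta-1}2$, $\theta\in\cH_\alpha$ and $\omega_0\in L^2(\T^2)$. Then \eqref{eq-ito} has a weak solution $\omega$, adapted to the noise, such that $\PP$-a.s.\ the function $t\mapsto\|\omega_t\|_{L^2}$ is nonincreasing. For all $T>0$, $p>1$ and $\alpha'\in(\alpha,1)$, it satisfies
\begin{equation}\label{eq-main}
\int_0^T\|\omega_t\|_{\cX_{\alpha,p}}^{2p}\dd t<\infty,\qquad \E\int_0^T\|\omega_t\|_{H^{1-\alpha'}}^2\dd t<\infty,
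\end{equation}
with bounds that are uniform over $\cH_\alpha$. Pathwise uniqueness holds in $L^\infty\big(\Omega;L^\infty([0,T];L^2(\T^2))\big)$.
\end{theorem}

This contains \cite[Theorem 1.1]{LT}. There, \eqref{eq-main} is stated for $p<\frac{\beta-2\alpha+1}{2}$. Uniqueness is stated for $\alpha<\frac14\big(\beta+1-\sqrt{(\beta-1)^2+4}\,\big)$, and only among solutions that also lie in $L^{2p}([0,T];\cX_{\alpha,p})$ for suitable $p$.

Here is the idea of the proof. Up to the nonlinear term, the energy spectrum solves $Y'=\cL Y$, where $\cL$ is a symmetric jump operator on the lattice. For $h_k=|k|^{-2}$ we prove
\[
\cL h_k\le\big(C-c|k|^{2-2\alpha}\big)h_k .
\]
The reason is that, on average over the direction of a jump from $k$, a jump shorter than $|k|$ leaves $h$ unchanged and a longer one decreases it. Next, for $1<p\le2$, Young's inequality gives
\[
p\sum_kY_k^{p-1}\cL Y_k\le2(p-1)\sum_kY_k^p\,\frac{\cL h_k}{h_k}.
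\]
These two bounds and the Sobolev product rule yield \eqref{eq-main} for the Galerkin approximations. The first bound also yields an $H^{-1}$ stability estimate, which proves both uniqueness and the convergence of the approximations.

\begin{remark}
Deriving an $\ell^p$ Hardy inequality from a superharmonic function is a known device. The second bound above is a crude form of the ground state representations in \cite{BJLP,BGKS}. Our argument uses the power-law form of the coefficients in $\cH_\alpha$, so it does not recover the Poincar\'e inequalities of \cite{Rowan,LT} for general anisotropic noises. We also do not revisit the complementary results of \cite{LT}, such as decay for small data and sharpness of the exponent $1-\alpha$.
\end{remark}

The same tools give the scaling limit of \cite{LT}, which strengthens those of \cite{Gal,FGL}. Let $\omega^{(n)}$ be the solution of \eqref{eq-ito} with $\theta=\theta_n$, and let $\widetilde\omega$ solve
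\begin{equation}\label{eq-det}
\partial_t\widetilde\omega+\widetilde u\cdot\nabla\widetilde\omega=\nu\Delta\widetilde\omega,\qquad \widetilde u=\nabla^\perp(-\Delta)^{-\beta/2}\widetilde\omega ,
\end{equation}
both with initial datum $\omega_0$.

\begin{theorem}[Scaling limits]\label{thm-scaling}
Let $\alpha,\beta,\omega_0$ be as in Theorem \ref{thm-main}, let $T>0$ and put $R=\|\omega_0\|_{L^2}$.
\begin{itemize}
\item[\rm(a)] If $\alpha'\in(\alpha,1]$ and $0<\delta<\alpha'-\alpha$, there is $C=C(\alpha,\alpha',\delta,\beta,\nu,T)$ such that, for every interval $I\subset[0,T]$,
\[
\E\int_I\|\omega^{(n)}_t-\widetilde\omega_t\|_{H^{1-\alpha'}}^2\dd t\le C\exp\big(CR^{4/(\beta-1)}\big)R^2\min\{|I|,n^{-2}\}^{\delta}.
\]
\item[\rm(b)] $\E\sup_{t\in[0,T]}\|\omega^{(n)}_t-\widetilde\omega_t\|_{L^2}^2\to0$ as $n\to\infty$.
\end{itemize}
\end{theorem}

To recover \cite[Theorem 1.3]{LT}, take $\delta=\frac78(\alpha'-\alpha)$ and use $\min\{|I|,n^{-2}\}\le|I|^{1/2}n^{-1}$ and $\frac4{\beta-1}\le\frac{4(1-\alpha)}{\beta-2\alpha-1}$.

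Section \ref{sec-prelim} fixes the notation and states the lattice estimate. Section \ref{sec-reg} proves anomalous regularity for the Galerkin approximations. Theorem \ref{thm-main} is proved in Section \ref{sec-wp}, and Theorem \ref{thm-scaling} in Section \ref{sec-scaling}. The two short appendices contain the proofs of the product rule and of the lattice estimate.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and functional setting}

Let $\T^2=\R^2/\Z^2$, $\Z_0^2=\Z^2\setminus\{0\}$, $e_k(x)=e^{2\pi\ii k\cdot x}$, $\langle f,g\rangle=\int_{\T^2}fg$ and $\widehat f_k=\langle f,e_{-k}\rangle$. The indices $k,l,q$ range over $\Z_0^2$. As in \cite{LT}, initial data and solutions are real and have zero mean. We write
\[
\|f\|_{H^s}^2=\sum_k|k|^{2s}|\widehat f_k|^2,\qquad \|f\|_{\cX_{\alpha,p}}^{2p}=\sum_k|k|^{2-2\alpha}\big(\E|\widehat f_k|^2\big)^p ,
\]
the latter for random $f$. The first expression is also used for vector fields and for products, whose mean it ignores. The projection onto the modes $0<|k|\le N$ is denoted by $P_N$.

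Throughout, we put
\[
\gamma=\frac{\beta-1}2,\qquad\text{so that}\qquad 0<\alpha<\gamma\le\frac12 .
\]
The positive constants $c,C$, and those implicit in $\lesssim$, may depend on $\alpha,\beta,\nu,T$ and on auxiliary exponents. They never depend on $n$, $N$ or the initial datum. A constant $C_R$ may depend in addition on a bound $R$ for the $L^2$ norms.

By H\"older's inequality,
\begin{equation}\label{eq-embed}
\E\|f\|_{H^s}^2\le\|f\|_{\cX_{\alpha,p}}^2\Big(\sum_k|k|^{-2\frac{1-\alpha-ps}{p-1}}\Big)^{\frac{p-1}p}\lesssim\|f\|_{\cX_{\alpha,p}}^2\qquad\text{if } s\ge0,\ \ 1<p<\frac{2-\alpha}{1+s}.
\end{equation}
We also need the classical product rule for mean-zero $f,g\in L^2$, whose proof is recalled in Appendix \ref{app-tools}:
\begin{equation}\label{eq-product}
\|fg\|_{H^{s_1+s_2-1}}\lesssim\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}\qquad\text{if } s_1,s_2<1,\ \ s_1+s_2>0 .
\end{equation}

\subsection{Choice of noise}\label{subsec-noise}

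The noise is $W=\sqrt{2\nu}\sum_l\theta_l\sigma_lB^l$. Here $\sigma_l=a_le_l$, where $a_l=a_{-l}$ is a unit vector orthogonal to $l$. The $B^l$ are complex Brownian motions with $B^{-l}=\overline{B^l}$ and $[B^k,B^l]_t=2\delta_{k,-l}\,t$, on a filtered probability space satisfying the usual conditions. The class $\cH_\alpha$ consists of the sequences
\[
\theta_{n,l}=Z_n|l|^{-1-\alpha}\mathbf 1_{\{|l|\ge n\}},\qquad n\ge1,
\]
normalized by $\sum_l\theta_{n,l}^2=1$. Comparison with an integral gives $n^{\alpha}\lesssim Z_n\lesssim n^{\alpha}$. We usually drop the index $n$.

Define jump rates and a jump operator on $\Z_0^2$ by $r_{kk}=0$ and
\[
r_{kq}=16\pi^2\nu\,\theta_{q-k}^2\,(a_{q-k}\cdot k)^2\quad(q\ne k),\qquad \cL Y_k=\sum_qr_{kq}(Y_q-Y_k).
\]
Then
\begin{equation}\label{eq-rates}
r_{kq}=r_{qk},\qquad \sum_qr_{kq}=8\pi^2\nu|k|^2 .
\end{equation}
The first identity holds because $a_l\cdot(k+l)=a_l\cdot k$. The second holds because $\theta_{l^\perp}=\theta_l$ and $(a_l\cdot k)^2+(a_{l^\perp}\cdot k)^2=|k|^2$; the excluded jump $l=-k$ has rate zero.

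The next estimate is proved in Appendix \ref{app-lattice}. Inequality \eqref{eq-key} is the lattice counterpart of the bound of \cite{CM}, in the Fourier formulation of \cite{GGM,BG}; compare \cite[Section 4]{CKP}.

\begin{proposition}\label{prop-key}
Let $h_k=|k|^{-2}$. For all $n\ge1$ and $k\in\Z_0^2$,
\begin{align}
\sum_qr_{kq}h_q&\le C\min\{1,|k|^2/n^2\},\label{eq-gain}\\
\cL h_k&\le-c|k|^{-2\alpha}+C|k|^{-2}.\label{eq-key}
\end{align}
\end{proposition}

\section{Anomalous regularization}\label{sec-reg}

In Sections \ref{sec-reg} and \ref{sec-wp}, the datum $\omega_0$ may be any $\cF_0$-measurable random variable with $\|\omega_0\|_{L^2}\le R$ almost surely.

\subsection{Energy spectrum}

Given a scalar process $\xi$ and a vector-valued process $v$, consider the equation
\begin{equation}\label{eq-mode}
\begin{aligned}
\dd\widehat\xi_k&=-\big(2\pi\ii\,k\cdot\widehat v_k+4\pi^2\nu|k|^2\widehat\xi_k\big)\dd t+\dd M_k(\xi),\\
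\dd M_k(\xi)&=-2\pi\ii\sqrt{2\nu}\sum_l\theta_l\,(a_l\cdot k)\,\widehat\xi_{k-l}\dd B^l ,
\end{aligned}
\end{equation}
which is linear in $(\xi,v)$. Testing \eqref{eq-ito} with $e_{-k}$ gives \eqref{eq-mode} with $\xi=\omega$ and $v=u\omega$. The following computation is standard, see \cite{Gal,LTZ,LT}.

\begin{lemma}\label{lem-spectrum}
Let $\xi$ and $v$ be progressively measurable and uniformly bounded in $L^2$ and $L^1$ respectively. Put $X_q=\E|\widehat\xi_q|^2$ and $V_q=\E|\widehat v_q|^2$. If \eqref{eq-mode} holds for a given $k$, then $X_k$ is absolutely continuous and
\[
X_k'\le\cL X_k+4\pi|k|(X_kV_k)^{1/2}.
\]
\end{lemma}

\begin{proof}
The martingale $M_k=M_k(\xi)$ has bracket
\begin{equation}\label{eq-bracket}
\frac{\rm d}{{\rm d}t}[M_k,\overline{M_k}]=\sum_qr_{kq}|\widehat\xi_q|^2\lesssim\|\theta\|_{\ell^\infty}^2|k|^2\|\xi\|_{L^2}^2 .
\end{equation}
By It\^o's formula and \eqref{eq-rates},
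\begin{equation}\label{eq-itoformula}
\dd|\widehat\xi_k|^2=\sum_qr_{kq}\big(|\widehat\xi_q|^2-|\widehat\xi_k|^2\big)\dd t+2\,{\rm Re}\Big[\overline{\widehat\xi_k}\,\big(\dd M_k-2\pi\ii\,k\cdot\widehat v_k\dd t\big)\Big].
\end{equation}
Take expectations and apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma takes the place of the weighted discrete Poincar\'e inequality.

\begin{lemma}\label{lem-young}
Let $1<p\le2$, and let $\{Y_k\}$ be nonnegative and finitely supported. Then
\[
p\sum_kY_k^{p-1}\cL Y_k\le2(p-1)\sum_kY_k^p\,\frac{\cL h_k}{h_k}\le-c\sum_k|k|^{2-2\alpha}Y_k^p+C\sum_kY_k^p .
\]
\end{lemma}

\begin{proof}
Put $\rho_{kq}=h_q/h_k$, so that $\rho_{qk}=1/\rho_{kq}$. Young's inequality gives
\[
pY_k^{p-1}Y_q\le(p-1)\rho_{kq}Y_k^p+\rho_{qk}^{p-1}Y_q^p .
\]
Multiply by $r_{kq}$, sum, and exchange $k$ and $q$ in the last term. This yields
\[
p\sum_kY_k^{p-1}\cL Y_k\le\sum_kY_k^p\sum_qr_{kq}\Big[(p-1)(\rho_{kq}-1)+\big(\rho_{kq}^{p-1}-1\big)\Big].
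\]
By concavity $\rho^{p-1}-1\le(p-1)(\rho-1)$, and $\sum_qr_{kq}(\rho_{kq}-1)=\cL h_k/h_k$. This proves the first inequality. The second is \eqref{eq-key}.
\end{proof}

The nonlinearity enters only through the following two bounds.

\begin{lemma}\label{lem-nonlinear}
If $\omega,\omega^1,\omega^2$ have $L^2$ norm at most $R$, and $u,u^1,u^2$ are their velocities, then
\[
\|u\omega\|_{H^\alpha}\lesssim R\|\omega\|_{H^{1-\gamma}},\qquad\|u^1\omega^1-u^2\omega^2\|_{H^{\alpha-1}}\lesssim R\|\omega^1-\omega^2\|_{H^{-\gamma}} .
\]
\end{lemma}

\begin{proof}
The map $\omega\mapsto u$ gains $2\gamma$ derivatives, and $\alpha+\gamma<2\gamma\le1$. In particular $\|u\|_{H^{\alpha+\gamma}}\lesssim R$, and \eqref{eq-product} with exponents $(\alpha+\gamma,1-\gamma)$ gives the first bound. For the second, write the difference as $u^1(\omega^1-\omega^2)+(u^1-u^2)\omega^2$. Apply \eqref{eq-product} to these terms with exponents $(\alpha+\gamma,-\gamma)$ and $(\alpha,0)$, and note that $\|u^1-u^2\|_{H^\alpha}\lesssim\|\omega^1-\omega^2\|_{H^{-\gamma}}$.
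\end{proof}

\subsection{Anomalous regularity of the Galerkin approximations}

Let $\omega^N$ be the $P_NL^2$-valued process that starts from $P_N\omega_0$ and solves \eqref{eq-mode} for $|k|\le N$, with $\xi=\omega^N$ and $v=u^N\omega^N$. This is a finite-dimensional SDE with polynomial coefficients, driven by finitely many $B^l$.

Sum \eqref{eq-itoformula} over $|k|\le N$. The last term disappears, because $u^N$ and $\sigma_l$ are divergence-free and hence $\langle\omega^N,u^N\cdot\nabla\omega^N\rangle=\langle\omega^N,\sigma_l\cdot\nabla\omega^N\rangle=0$. By the symmetry of $r$, what remains is $-\sum_{|k|\le N<|q|}r_{kq}|\widehat\omega^N_k|^2\dd t$, which is nonpositive. Thus $\omega^N$ is global and, almost surely,
\begin{equation}\label{eq-energy}
\|\omega^N_t\|_{L^2}\le\|\omega_0\|_{L^2}\le R\qquad\text{for all }t\ge0 .
\end{equation}

\begin{theorem}[Anomalous regularity]\label{thm-reg}
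Let $p>1$ and $0\le s<1-\alpha$. There are $C$ and $m$, independent of $n$, $N$ and $R$, such that
\begin{equation}\label{eq-reg}
\int_0^T\|\omega^N_t\|_{\cX_{\alpha,p}}^{2p}\dd t\le C(1+R)^mR^{2p},\qquad\E\int_0^T\|\omega^N_t\|_{H^s}^2\dd t\le C(1+R)^mR^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $Y_k=\E|\widehat\omega^N_k|^2$, $V_k=\E|\widehat{(u^N\omega^N)}_k|^2$ and $D=\sum_k|k|^{2-2\alpha}Y_k^p$. By \eqref{eq-energy}, $Y_k\le R^2$ and $\sum_kY_k^p\le R^{2p}$. Hence the first bound for one value of $p$ implies it for all larger values. The second bound follows from the first, with $p$ close to $1$, by \eqref{eq-embed} and H\"older's inequality in time. So it suffices to prove the first bound when $1<p<\frac{2-\alpha}{2-\gamma}$. This range is nonempty and lies in $(1,2)$.

Lemmas \ref{lem-spectrum} and \ref{lem-young} give
\[
\frac{\rm d}{{\rm d}t}\sum_kY_k^p+cD\le CR^{2p}+C\sum_k|k|\,Y_k^{p-1/2}V_k^{1/2}.
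\]
To bound the last sum, we use in turn $Y_k\le R^2$ with the Cauchy--Schwarz inequality, Lemma \ref{lem-nonlinear}, and \eqref{eq-embed} with $s=1-\gamma$:
\begin{align*}
\sum_k|k|\,Y_k^{p-1/2}V_k^{1/2}&\le R^{p-1}D^{1/2}\big(\E\|u^N\omega^N\|_{H^\alpha}^2\big)^{1/2}\\
&\lesssim R^pD^{1/2}\big(\E\|\omega^N\|_{H^{1-\gamma}}^2\big)^{1/2}\lesssim R^pD^{\frac{p+1}{2p}} .
\end{align*}
The power of $D$ is less than $1$, so Young's inequality yields
\[
\frac{\rm d}{{\rm d}t}\sum_kY_k^p+\frac c2D\le CR^{2p}\big(1+R^{\frac{2p}{p-1}}\big).
\]
Integrate over $[0,T]$.
\end{proof}

\section{Existence and pathwise uniqueness}\label{sec-wp}

\begin{definition}\label{def-sol}
A weak solution of \eqref{eq-ito} on $[0,T]$ is a progressively measurable process $\omega$ with weakly continuous paths in $L^2$ such that, for each $\phi\in C^\infty(\T^2)$, almost surely for all $t\le T$,
\[
\langle\omega_t,\phi\rangle=\langle\omega_0,\phi\rangle+\int_0^t\langle\omega_s,u_s\cdot\nabla\phi+\nu\Delta\phi\rangle\dd s+\sqrt{2\nu}\sum_l\theta_l\int_0^t\langle\omega_s,\sigma_l\cdot\nabla\phi\rangle\dd B^l_s .
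\]
\end{definition}

For a process bounded in $L^2$, expanding $\phi$ in Fourier series shows that this identity is equivalent to \eqref{eq-mode} for all $k$, with $\xi=\omega$ and $v=u\omega$.

\subsection{A stability estimate}

We say that a progressively measurable process $\omega$ \emph{solves \eqref{eq-ito} up to frequency $N$} if \eqref{eq-mode} holds for $|k|\le N$, with $\xi=\omega$ and $v=u\omega$. Weak solutions have this property, and so does $\omega^{N'}$ for every $N'\ge N$.

\begin{proposition}\label{prop-stab}
Let $\omega^1,\omega^2$ solve \eqref{eq-ito} up to frequency $N$ on $[0,T]$, with the same noise. Assume that $P_N\omega^1_0=P_N\omega^2_0$ and that $\|\omega^i_t\|_{L^2}\le R$ almost surely. Then $\xi=\omega^1-\omega^2$ satisfies
\[
\E\int_0^T\|P_N\xi_t\|_{H^{-\alpha}}^2\dd t\le C_R\,\E\int_0^T\|\xi_t-P_N\xi_t\|_{L^2}^2\dd t .
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem-spectrum} applies to $\xi$ for $|k|\le N$, with $v=u^1\omega^1-u^2\omega^2$. Put
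\[
F=\sum_{|k|\le N}h_kX_k,\qquad G=\sum_{|k|\le N}|k|^{-2\alpha}X_k,\qquad Q=\sum_{|k|>N}X_k .
\]
By the symmetry of $r$ and Proposition \ref{prop-key},
\[
\sum_{|k|\le N}h_k\,\cL X_k\le\sum_{|q|\le N}X_q\,\cL h_q+\sum_{|q|>N}X_q\sum_kr_{qk}h_k\le-cG+CF+CQ .
\]
By Young's inequality and Lemma \ref{lem-nonlinear},
\[
4\pi\sum_{|k|\le N}|k|^{-1}(X_kV_k)^{1/2}\le\frac c2G+C\,\E\|v\|_{H^{\alpha-1}}^2\le\frac c2G+CR^2\sum_k|k|^{-2\gamma}X_k .
\]
Since $\gamma>\alpha$, we have $CR^2|k|^{-2\gamma}\le\frac c4|k|^{-2\alpha}+C_Rh_k$ for all $k$. Altogether,
\[
F'+\frac c4G\le C_R(F+Q),\qquad F(0)=0 ,
\]
and Gr\"onwall's lemma concludes the proof.
\end{proof}

\subsection{Well-posedness of \eqref{eq-ito}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\textbf{Step 1: uniqueness.} Take two weak solutions in $L^\infty(\Omega;L^\infty([0,T];L^2))$ with the same datum and the same noise. Proposition \ref{prop-stab} applies for every $N$, and its right-hand side tends to $0$ by dominated convergence. So the solutions agree $\dd t\otimes\PP$-almost everywhere. By weak continuity they are indistinguishable.

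\textbf{Step 2: existence and regularity.} Let $N'\ge N$ and $\xi=\omega^{N'}-\omega^N$. Then $\xi-P_N\xi=\omega^{N'}-P_N\omega^{N'}$, so \eqref{eq-reg} with $s=\frac12$ gives
\[
\E\int_0^T\|\xi_t-P_N\xi_t\|_{L^2}^2\dd t\le C_RN^{-1}.
\]
Since $\|P_N\xi\|_{L^2}\le N^\alpha\|P_N\xi\|_{H^{-\alpha}}$, Proposition \ref{prop-stab} implies
\[
\E\int_0^T\|\omega^{N'}_t-\omega^N_t\|_{L^2}^2\dd t\le C_RN^{2\alpha-1}.
\]
As $\alpha<\frac12$, the sequence $\omega^N$ converges to some $\omega$ in $L^2(\Omega\times[0,T];L^2)$, for every $T$.

Fix $k$. With $v=u\omega$, the drift in \eqref{eq-mode} is a Lipschitz function of $\omega$ on the ball of radius $R$ in $L^2$. The martingale part is controlled by \eqref{eq-bracket} and Doob's inequality. Hence every term in the integral form of the equation for $\widehat\omega^N_k$ converges in $L^2(\Omega;C([0,T]))$ to the corresponding term for $\omega$.

Along a subsequence, therefore, every $\widehat\omega^N_k$ almost surely converges locally uniformly in time. The limits define a version of $\omega$ which is adapted to $\omega_0$ and the noise, has continuous Fourier coefficients, and satisfies \eqref{eq-mode} for all $k$. By \eqref{eq-energy} and Fatou's lemma, almost surely
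\begin{equation}\label{eq-contract}
\|\omega_t\|_{L^2}\le\|\omega_0\|_{L^2}\qquad\text{for all }t\ge0 .
\end{equation}
Thus $\omega$ is weakly continuous in $L^2$, and it is a weak solution on every $[0,T]$. Fatou's lemma also transfers \eqref{eq-reg} to $\omega$, which proves \eqref{eq-main}.

\textbf{Step 3: monotonicity of the norm.} Monotonicity at all times does not pass to weak limits automatically, so we restart the equation. For $T,b>0$, let
\[
\tau=T\wedge\inf\{t\ge0:\|\omega_t\|_{L^2}\le b\}.
\]
The paths of $\omega$ are continuous in $H^{-1}$, and closed balls of $L^2$ are closed in $H^{-1}$. So $\tau$ is a stopping time, and $\|\omega_\tau\|_{L^2}\le b$ on $\{\tau<T\}$.

The process $\omega_{\tau+\cdot}$ is a bounded weak solution for the filtration $(\cF_{\tau+t})$ and the Brownian motions $B^l_{\tau+\cdot}-B^l_\tau$, with datum $\omega_\tau$. By Step 1 it is the solution constructed in Step 2 from this datum. Hence \eqref{eq-contract} gives, almost surely, $\|\omega_t\|_{L^2}\le\|\omega_\tau\|_{L^2}$ for all $t\ge\tau$.

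Outside one null set this holds for all rational $T$ and $b$. Given $s<t$, choose rational $T>s$ and $b>\|\omega_s\|_{L^2}$. Then $\tau\le s<T$, so $\|\omega_t\|_{L^2}\le b$. Letting $b\downarrow\|\omega_s\|_{L^2}$ finishes the proof.
\end{proof}

\section{Scaling limits}\label{sec-scaling}

Now $\omega_0$ is deterministic and $R=\|\omega_0\|_{L^2}$. About \eqref{eq-det} we use only the classical facts that its solution belongs to $C([0,\infty);L^2)$ and satisfies
\[
\|\widetilde\omega_t\|_{L^2}^2+2\nu\int_0^t\|\nabla\widetilde\omega_s\|_{L^2}^2\dd s=R^2 .
\]
Put $\xi=\omega^{(n)}-\widetilde\omega$ and $v=u^{(n)}\omega^{(n)}-\widetilde u\,\widetilde\omega$. Then $\|\xi\|_{L^2}\le2R$, and \eqref{eq-mode} holds with $M_k(\omega^{(n)})$ in place of $M_k(\xi)$.

\begin{proof}[Proof of Theorem \ref{thm-scaling}(a)]
Let $Y_q=\E|\widehat\omega^{(n)}_q|^2$. The computation in Lemma \ref{lem-spectrum} now gives
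\[
X_k'+8\pi^2\nu|k|^2X_k\le\sum_qr_{kq}Y_q+4\pi|k|(X_kV_k)^{1/2}.
\]
Let $s=1-\alpha'+\delta\in(0,1-\alpha)$. By \eqref{eq-gain}, $\sum_kr_{kq}h_k\lesssim(|q|/n)^{2s}$. Multiply the inequality by $h_k$ and sum over $k$. All series converge absolutely, and Young's inequality and Lemma \ref{lem-nonlinear} yield
\[
\frac{\rm d}{{\rm d}t}\E\|\xi\|_{H^{-1}}^2+4\pi^2\nu\,\E\|\xi\|_{L^2}^2\le Cn^{-2s}\,\E\|\omega^{(n)}\|_{H^s}^2+CR^2\,\E\|\xi\|_{H^{-\gamma}}^2 .
\]
We absorb the last term by means of $R^2|k|^{-2\gamma}\le\varepsilon+C_\varepsilon R^{2/\gamma}|k|^{-2}$. Let $A$ denote quantities of the form $C\exp(CR^{2/\gamma})R^2$, and note that $2/\gamma=4/(\beta-1)$. Gr\"onwall's lemma and the bound \eqref{eq-reg} for $\omega^{(n)}$ give
\begin{equation}\label{eq-rate}
\E\int_0^T\|\xi_t\|_{L^2}^2\dd t\le An^{-2s}.
\end{equation}
We also have $\E\int_I\|\xi_t\|_{L^2}^2\dd t\le4R^2|I|$. Moreover $\E\int_0^T\|\xi_t\|_{H^s}^2\dd t\le A$, by \eqref{eq-reg} and the energy identity for $\widetilde\omega$. Interpolating between $L^2$ and $H^s$, we obtain
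\[
\E\int_I\|\xi_t\|_{H^{s-\delta}}^2\dd t\le A\min\{|I|,n^{-2s}\}^{\delta/s}\lesssim A\min\{|I|,n^{-2}\}^\delta ,
\]
where the last step uses $s<1$ and $|I|\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-scaling}(b)]
As in \cite{LT}, we combine monotonicity of the norm with the identity
\begin{equation}\label{eq-polar}
\|\xi_t\|_{L^2}^2=\big(\|\omega^{(n)}_t\|_{L^2}^2-\|\widetilde\omega_t\|_{L^2}^2\big)-2\langle\xi_t,\widetilde\omega_t\rangle .
\end{equation}
We may drive all the $\omega^{(n)}$ by the same Brownian motions. Since $\|\theta_n\|_{\ell^\infty}\lesssim1/n$, the equation for $\widehat\xi_k$, together with \eqref{eq-bracket}, \eqref{eq-rate} and Doob's inequality, shows that $\E\sup_{t\le T}|\widehat\xi_k(t)|^2\to0$ for each $k$. Also, \eqref{eq-rate} holds on $[0,T+1]$. So every subsequence has a further subsequence along which, almost surely, each $\widehat\xi_k$ tends to $0$ uniformly on $[0,T]$, and $\|\xi_t\|_{L^2}\to0$ for almost every $t\le T+1$.

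Along such a subsequence, both terms on the right of \eqref{eq-polar} tend to $0$ uniformly on $[0,T]$. For the first, the nonincreasing functions $\|\omega^{(n)}_t\|_{L^2}^2$ converge to a continuous function at $t=0$ and on a dense subset of $[0,T+1]$, which forces uniform convergence on $[0,T]$. For the second, $\xi$ is bounded in $L^2$ and $\{\widetilde\omega_t:t\le T\}$ is compact in $L^2$. Dominated convergence gives the claim.
\end{proof}

\appendix

\section{Analysis tools}\label{app-tools}

We prove \eqref{eq-product}; see \cite[Corollary 2.55]{BCD} for the version on $\R^d$. Put $s_3=1-s_1-s_2$, so that $s_1,s_2,s_3<1$. By duality, it suffices to show that
\[
\sum_{k+l+q=0}|k|^{-s_1}|l|^{-s_2}|q|^{-s_3}F_kG_lH_q\lesssim1
\]
for nonnegative $F,G,H$ in the unit ball of $\ell^2(\Z_0^2)$. By symmetry we may restrict the sum to $|k|\le\min\{|l|,|q|\}$. There $|l|/2\le|q|\le2|l|$, so the weight is at most $C|k|^{-s_1}|l|^{s_1-1}$. By the Cauchy--Schwarz inequality, the square of the restricted sum is at most
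\[
C\Big(\sum_{k,q}F_k^2H_q^2\Big)\Big(\sum_lG_l^2\,|l|^{2s_1-2}\sum_{|k|\le|l|}|k|^{-2s_1}\Big)\lesssim1 .
\]

\section{The lattice estimate}\label{app-lattice}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $S(y,z)$ be the squared sine of the angle between $y$ and $z$, with $S(y,0)=0$. Since $a_l\cdot k=a_l\cdot(k+l)$,
\[
\sum_qr_{kq}h_q=16\pi^2\nu\sum_l\theta_l^2\,S(l,k+l),\qquad\cL h_k=16\pi^2\nu\sum_l\theta_l^2\big[S(l,k+l)-S(l,k)\big].
\]
We always have $S\le1$, and $S(l,k+l)\le|k|^2/|k+l|^2\le4|k|^2/n^2$ when $|l|\ge n\ge2|k|$. This proves \eqref{eq-gain}. It also proves \eqref{eq-key} for $k$ in any bounded set, so it remains to treat large $k$.

\textbf{Step 1: the average over a circle.} For $x\in\R^2$ and $\rho>0$ with $\rho\neq|x|$, let $y=\rho(\cos\varphi,\sin\varphi)$. Then
\begin{equation}\label{eq-circle}
\int_0^{2\pi}S(y,x+y)\dd\varphi=\int_0^{2\pi}\frac{|x|^2\sin^2\varphi}{|x|^2+\rho^2+2|x|\rho\cos\varphi}\dd\varphi=\pi\min\Big\{1,\frac{|x|^2}{\rho^2}\Big\}.
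\end{equation}
Indeed, for $0\le t<1$ the Poisson kernel expansion reads
\[
\frac1{1+t^2+2t\cos\varphi}=\frac1{1-t^2}\Big(1+2\sum_{j\ge1}(-t)^j\cos j\varphi\Big).
\]
Its integral against $\sin^2\varphi=\frac12(1-\cos2\varphi)$ equals $\pi$. Take for $t$ the ratio of the smaller of $|x|,\rho$ to the larger.

\textbf{Step 2: Riemann sums.} Put $\lambda=\max\{n,|k|\}$ and write $\cL h_k=16\pi^2\nu Z_n^2\lambda^{-2\alpha}\,\Sigma(n,k)$, where
\[
\Sigma(n,k)=\frac1{\lambda^2}\sum_{|l|\ge n}\Big|\frac l\lambda\Big|^{-2-2\alpha}\big[S(l,k+l)-S(l,k)\big].
\]
Since $\lambda\le n|k|$, we have $Z_n^2\lambda^{-2\alpha}\ge c|k|^{-2\alpha}$. It therefore suffices to prove that
\begin{equation}\label{eq-limsup}
\limsup_{|k|\to\infty}\ \sup_{n\ge1}\Sigma(n,k)<0 .
\end{equation}
Choose a sequence of pairs $(n,k)$, with $|k|\to\infty$, along which $\Sigma(n,k)$ tends to this upper limit. Passing to a subsequence, we may assume that
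\[
k/\lambda\to x,\qquad k/|k|\to e,\qquad n/\lambda\to\eta,\qquad\text{where }\max\{|x|,\eta\}=1 .
\]
We view $\Sigma(n,k)$ as the integral over $\R^2$ of a step function, which equals the $l$-th summand on the square of side $1/\lambda$ centred at $l/\lambda$. These step functions converge almost everywhere to
\[
\mathbf 1_{\{|y|>\eta\}}\,|y|^{-2-2\alpha}\big[S(y,x+y)-S(y,e)\big].
\]

To dominate them, note that if $|l|<|k|$, the angle between $k$ and $k+l$ is at most $\arcsin(|l|/|k|)\le2|l|/|k|$. Since $\sin^2$ is $1$-Lipschitz, for all $|l|\ge n$ we get
\[
|S(l,k+l)-S(l,k)|\le2\min\{1,|l|/|k|\}\le2\min\{1,|l|/\lambda\}.
\]
On the square centred at $l/\lambda$, $|y|$ is comparable to $|l|/\lambda$. So the step functions are bounded by $C|y|^{-2-2\alpha}\min\{1,|y|\}$, which is integrable because $0<\alpha<\frac12$.

By dominated convergence and \eqref{eq-circle},
\[
\lim\Sigma(n,k)=\pi\int_\eta^\infty\rho^{-1-2\alpha}\Big(\min\Big\{1,\frac{|x|^2}{\rho^2}\Big\}-1\Big)\dd\rho=-\pi\int_1^\infty\rho^{-1-2\alpha}\Big(1-\frac{|x|^2}{\rho^2}\Big)\dd\rho<0 .
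\]
Here we used that the first integrand vanishes for $\rho\le|x|$ and that $\max\{|x|,\eta\}=1$. This proves \eqref{eq-limsup}, and hence \eqref{eq-key}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} M. Bagnara, L. Galeati, Refined uniqueness results for 2D Euler and gSQG with rough Kraichnan noise. arXiv:2601.05982.

\bibitem{BGM} M. Bagnara, L. Galeati, M. Maurelli, Regularization by rough Kraichnan noise for the generalised SQG equations. arXiv:2405.12181.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin, R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.

\bibitem{BGKS} K. Bogdan, S. Gupta, K. Kaleta, A. Szczukiewicz, Critical discrete Hardy inequalities in $L^p$. arXiv:2608.30551.

\bibitem{BJLP} K. Bogdan, T. Jakubowski, J. Lenczewska, K. Pietruska-Pa{\l}uba, Optimal Hardy inequality for the fractional Laplacian on $L^p$. arXiv:2103.06550.

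\bibitem{CKP} A. Chaudhary, U. Koley, A. Prohl, Convergence of a fully discrete approximation for the stochastic 2D Euler equations with Kraichnan transport noise. arXiv:2609.31369.

\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity. arXiv:2308.03216.

\bibitem{DGP} T. D. Drivas, L. Galeati, U. Pappalettera, Anomalous dissipation and regularization in isotropic Gaussian turbulence. arXiv:2509.10211.

\bibitem{FGL} F. Flandoli, L. Galeati, D. Luo, Quantitative convergence rates for scaling limit of SPDEs with transport noise. \emph{J. Differential Equations} 394 (2024), 237--277.

\bibitem{Gal} L. Galeati, On the convergence of stochastic transport equations to a deterministic parabolic one. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 8 (2020), 833--868.

\bibitem{GGM} L. Galeati, F. Grotto, M. Maurelli, Anomalous regularization in Kraichnan's passive scalar model. arXiv:2407.16668.

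\bibitem{GLP} L. Galeati, E. Luongo, U. Pappalettera, Anomalous properties of 2D active scalars perturbed by rough transport noise. arXiv:2609.25897.

\bibitem{JL} S. Jiao, D. Luo, On the pathwise uniqueness of stochastic 2D Euler equations with Kraichnan noise and $L^p$-data. arXiv:2406.07167.

\bibitem{LT} D. Luo, B. Tang, Anomalous regularity and scaling limit by rough transport noise for stochastic 2D fluid models on the torus. arXiv:2611.12003.

\bibitem{LTZ} D. Luo, B. Tang, G. Zhao, An elementary approach to mixing and dissipation enhancement by transport noise. arXiv:2402.07484.

\bibitem{Rowan} K. Rowan, The Obukhov--Corrsin spectrum of passive scalar turbulence through anomalous regularization. arXiv:2512.02853.

\end{thebibliography}

\end{document}
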